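# On Leray's Problem with Arbitrary Fluxes for the Stationary Navier–Stokes Equations in 2D Domains with Semi-Infinite Outlets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider steady Navier–Stokes flows in a multiply connected plane domain with finitely many outlets. The outlets are channels or widen slowly, for instance like $x_1^\beta$ with $\beta\le 3/5$. Neither symmetry nor smallness of the data or the fluxes is assumed. We prove that a solution tending to the no-slip Poiseuille flow in every outlet exists, provided the fluid may slip on a bounded part of the walls. This part can be placed arbitrarily far away. Consequently, if the widths of the outlets are unbounded, Leray's problem with Dirichlet conditions is solvable for arbitrary fluxes and for a dense set of compactly supported boundary values in $W^{1/2,2}(\partial\Omega)$. The problem with completely unchanged boundary conditions is not settled here.

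## 1. Introduction

This paper is concerned with the boundary value problem

$$
\left\{\begin{aligned}
-\nu\Delta\mathbf u+(\mathbf u\cdot\nabla)\mathbf u+\nabla p&=\mathbf f &&\text{in }\Omega,\\
\operatorname{div}\mathbf u&=0&&\text{in }\Omega,\\
\mathbf u&=\mathbf a&&\text{on }\partial\Omega
\end{aligned}\right.\tag{1.1}
$$

in a plane domain with finitely many holes and finitely many outlets to infinity. Here $\mathbf u$ is the velocity, $p$ the pressure and $\nu>0$ the viscosity. The data $\mathbf a$ and $\mathbf f$ have compact supports.

In suitable coordinates each outlet has the form $\{x_1\ge0,\ |x_2|<g(x_1)\}$, and the flux $F$ through it is prescribed. The Poiseuille flow of the outlet is

$$
\mathbf U(x)=\frac{3F}{4g(x_1)}\Big(1-\frac{x_2^2}{g^2(x_1)}\Big)\mathbf e_1 .
$$

*Leray's problem* asks for a solution such that, in every outlet,

$$
\lim_{x_1\to\infty}\ g(x_1)\sup_{|x_2|<g(x_1)}|\mathbf u(x)-\mathbf U(x)|=0. \tag{1.2}
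$$

We recall first the case of a bounded domain. There the difficulty comes from large fluxes of $\mathbf a$ through the individual boundary components. It was overcome for symmetric plane domains by Amick [2] and Fujita [5], and for general plane domains by Korobkov, Pileckas and Russo [9].

For domains with outlets, Ladyzhenskaya and Solonnikov [10] constructed solutions with arbitrary fluxes through the outlets. Chipot, Kaulakytė, Pileckas and Xue [4], whose paper is our starting point, also allowed arbitrary fluxes through the holes of a symmetric domain. For channel-like outlets the symmetry assumption was removed by Gazzola, Korobkov, Ren and Sperone [8]. In these works, as in the earlier papers [1], [3], the behaviour at infinity is identified only under a restriction on $|F|/\nu$.

For large fluxes much less is known. Local uniqueness and structural stability of the Poiseuille flow in a strip were proved for every flux by Galdi, Gazzola, Korobkov, Ren and Sperone [7], after earlier work of Rabier [13]. Sha, Wang and Xie [14] proved its uniqueness in a circular pipe among bounded axisymmetric flows without backflow. Large fluxes have also been treated when the fluid slips along the whole of the walls; see [12], [11] and the references in [11]. In that case the flow at infinity is no longer the no-slip Poiseuille flow.

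We prove the following, for arbitrary data and arbitrary fluxes through both the holes and the outlets.

1. There is a solution satisfying (1.2) if the no-slip condition is replaced by a slowly varying slip condition on a bounded part of the walls of each outlet (Theorem 6.1). The slip law is fixed in advance, and its support may be arbitrarily far away.
2. The Dirichlet problem (1.1), (1.2) is solvable after a compactly supported change of the tangential part of $\mathbf a$. If the widths of the outlets are unbounded, this change can be made arbitrarily small in $W^{1/2,2}(\partial\Omega)$ (Theorem 6.2).

These results fall short of the classical problem, in which $\mathbf a$ may not be changed at all; see Remark 6.5.

The usual route to (1.2) requires global uniqueness of the Poiseuille flow in a no-slip strip, which is unknown for large $F$. We avoid it by computing the Leray–Schauder degree on the set of fields that are close to a Poiseuille flow beyond a certain cross section. To exclude solutions on the boundary of this set, global uniqueness is needed only at that cross section, where the slip is perfect. Everywhere else local uniqueness suffices.

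## 2. Main Notation and Auxiliary Results

For a vector field $\mathbf u$ and a function $\psi$ put

$$
\mathbf u^\perp=(-u_2,u_1),\qquad \operatorname{rot}\mathbf u=\partial_1u_2-\partial_2u_1,\qquad \operatorname{curl}\psi=(\partial_2\psi,-\partial_1\psi).
$$

If $\mathbf u$ is solenoidal and $\omega=\operatorname{rot}\mathbf u$, then

$$
(\mathbf u\cdot\nabla)\mathbf u=\tfrac12\nabla|\mathbf u|^2+\omega\,\mathbf u^\perp,\qquad -\Delta\mathbf u=\operatorname{curl}\omega. \tag{2.1}
$$

The space $W^{1/2,2}(\partial\Omega)$ consists of the traces of functions in $W^{1,2}(\Omega)$ and carries the quotient norm. We write $\Pi=\mathbb R\times(-1,1)$ and $\Pi_n=(n,n+1)\times(-1,1)$.

Besides Hardy's inequality, we use two standard facts.

**Lemma 2.1** (see [6, Ch. IV]). *Let $1<q<\infty$, and let $(\mathbf u,p)$, with $\mathbf u\in W^{1,q}$, solve the Stokes system in a disc with right-hand side $\mathbf h\in L^q$. Then in a smaller concentric disc the $L^q$ norms of $\nabla^2\mathbf u$ and $\nabla p$ are at most $c(\|\mathbf h\|_{L^q}+\|\mathbf u\|_{W^{1,q}})$. The same local estimate holds up to a $C^2$ part of the boundary on which $\mathbf u=0$.*

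**Lemma 2.2** (Leray–Schauder). *Let $\mathcal O$ be an open subset of a Hilbert space $H$. Let $\mathcal T:[0,1]\times H\to H$ be continuous and compact, with $\mathcal T(0,\cdot)\equiv \mathbf w_0\in\mathcal O$. Suppose that the fixed points of the maps $\mathcal T(\lambda,\cdot)$ are uniformly bounded and that none lies on $\partial\mathcal O$. Then $\mathcal T(1,\cdot)$ has a fixed point in $\mathcal O$.*

## 3. Formulation of the Problem

Let $\Omega\subset\mathbb R^2$ be a domain with smooth boundary. We assume that it is the disjoint union of a bounded Lipschitz domain $\Omega_0$ and outlets $D^1,\dots,D^I$. In its own coordinates,

$$
D^j=\{x:\ x_1\ge0,\ |x_2|<g_j(x_1)\}.
$$

The index $j$ is omitted when only one outlet is involved. Each $g$ is smooth, positive and nondecreasing, and

$$
g'\to0,\quad gg''\to0\quad(x_1\to\infty),\qquad\int_0^\infty g^{-5/3}\,dx_1=\infty. \tag{3.1}
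$$

Examples are $g=c(1+x_1)^\beta$ with $0\le\beta\le3/5$. They include channels and parabolas.

We denote the bounded components of $\partial\Omega$ by $\Gamma_1,\dots,\Gamma_N$, and the union of the unbounded ones by $\Gamma_0$. The data $\mathbf a\in W^{1/2,2}(\partial\Omega)$ and $\mathbf f\in L^2(\Omega)$ have compact supports. After enlarging $\Omega_0$, these supports do not meet the closed outlets. The fluxes $F_j$ through the outlets are subject only to

$$
\int_{\partial\Omega}\mathbf a\cdot\mathbf n\,dS+\sum_{j=1}^IF_j=0. \tag{3.2}
$$

We set $\mathbb F_i=\int_{\Gamma_i}\mathbf a\cdot\mathbf n\,dS$ for $i=1,\dots,N$.

In each outlet we introduce the variables

$$
t=\int_0^{x_1}\frac{d\xi}{g(\xi)}\in[0,\infty),\qquad s=\frac{x_2}{g(x_1)}\in(-1,1).
$$

They satisfy

$$
g\partial_2=\partial_s,\qquad g\partial_1=\partial_t-sg'\partial_s,\qquad dx=g^2\,dt\,ds,\qquad \partial_t\ln g=g',\qquad\partial_tg'=gg''. \tag{3.3}
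$$

Let $Q_n=\{n<t<n+1\}$, and let $g_n$ be the value of $g$ at $t=n$. Then $g$ is comparable to $g_n$ on $Q_n$, and $g_{n+1}/g_n\to1$. The union of $\Omega_0$ and the parts $\{t<\tau\}$ of all outlets is denoted by $\Omega_\tau$.

A *slip profile* is a continuous function $\theta:[0,\infty)\to[0,1]$ that vanishes near $t=0$. Given such a profile, we impose on the walls of the outlets the conditions

$$
\mathbf u\cdot\mathbf n=0,\qquad \big(\theta g\,\partial_{\mathbf n}\mathbf u+(1-\theta)\mathbf u\big)\cdot\mathbf n^\perp=0, \tag{3.4}
$$

and we keep $\mathbf u=\mathbf a$ elsewhere. On a straight wall, (3.4) is Navier's condition. The value $\theta=0$ means no slip, and $\theta=1$ means perfect slip.

Let $\Sigma$ be the part of the walls where $\theta>0$, and put $\alpha=(1-\theta)/(\theta g)$ on $\Sigma$. Let $H_\theta$ be the space of solenoidal fields $\mathbf w\in W^{1,2}_{loc}(\overline\Omega)$ with the following properties:

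- $\mathbf w$ has zero flux through every outlet;
- $\mathbf w=0$ on $\partial\Omega\setminus\Sigma$ and $\mathbf w\cdot\mathbf n=0$ on $\Sigma$;
- $\alpha|\mathbf w|^2$ is integrable over bounded parts of $\Sigma$.

For $G\subset\Omega$ and $\lambda\in[0,1]$ set

$$
\mathcal B_G(\mathbf u,\boldsymbol\eta)=\nu\int_G\nabla\mathbf u:\nabla\boldsymbol\eta\,dx+\nu\int_{\Sigma\cap\partial G}\alpha\,\mathbf u\cdot\boldsymbol\eta\,dS+\lambda\int_G\operatorname{rot}\mathbf u\ \mathbf u^\perp\cdot\boldsymbol\eta\,dx .
$$

Let $\mathbf A$ be the extension constructed in Section 4.1.

**Definition 3.1.** A *weak solution with slip profile $\theta$* is a field $\mathbf u=\mathbf A+\mathbf w$, $\mathbf w\in H_\theta$, such that

$$
\mathcal B_\Omega(\mathbf u,\boldsymbol\eta)=\int_\Omega\mathbf f\cdot\boldsymbol\eta\,dx \tag{3.5}
$$

holds with $\lambda=1$ for all $\boldsymbol\eta\in H_\theta$ with bounded support.

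By (2.1) this is the usual weak formulation.

For an integer $M$, let $H_\theta^M$ consist of the fields in $H_\theta$ that vanish outside $\Omega_M$. It is a Hilbert space with squared norm $\int_\Omega|\nabla\mathbf w|^2+\int_\Sigma\alpha|\mathbf w|^2$. The *truncated problem* is to find, for a given $\lambda\in[0,1]$, a field $\mathbf w\in H_\theta^M$ such that (3.5) holds for all $\boldsymbol\eta\in H_\theta^M$.

## 4. Construction of the Extension and A Priori Estimates

The constants in this section may depend on $\Omega$, $\nu$ and the data. They do not depend on $\theta$, $M$ or $\lambda$.

### 4.1. Construction of the extension $\mathbf A$

In an outlet, each $\mathbf w\in H_\theta$ has the form $\mathbf w=\operatorname{curl}\phi$, where $\phi=0$ for $s=\pm1$. Uniformly in $n$,

$$
c^{-1}\|\phi\|^2_{W^{2,2}(\Pi_n)}\le g_n^2\int_{Q_n}|\nabla\mathbf w|^2dx\le c\,\|\phi\|^2_{W^{2,2}(\Pi_n)}. \tag{4.1}
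$$

The upper bound follows from (3.3). For the lower bound, $g^2\partial_2^2\phi=\phi_{ss}$ controls $\phi_s$ and $\phi$. Next, $g^2\partial_1\partial_2\phi$ controls $\phi_{ts}$, and hence $\phi_t$, which vanishes on the walls. Finally, $g^2\partial_1^2\phi$ controls $\phi_{tt}$.

For $\varepsilon>0$ choose a smooth function $\mathcal A(s)$ such that

$$
\mathcal A(\pm1)=\pm F/2,\qquad \mathcal A'\in C_0^\infty(-1,1),\qquad|\mathcal A'(s)|\le\frac{\varepsilon}{1-|s|}.
$$

This is possible because $1/(1-|s|)$ is not integrable. Put $\mathbf A=\operatorname{curl}\mathcal A(s)$ in the outlet. Then $|\mathbf A|\le C/g$ and $|\nabla\mathbf A|\le C/g^2$. By (3.2), $\mathbf A$ extends to a solenoidal field in $W^{1,2}_{loc}(\overline\Omega)$ with trace $\mathbf a$.

Since $\mathbf A^\perp\cdot\mathbf w=-g^{-2}\mathcal A'\phi_t$, Hardy's inequality in $s$ and (4.1) give

$$
\|\mathbf A^\perp\cdot\mathbf w\|_{L^2(Q_n)}\le c\,\varepsilon\|\nabla\mathbf w\|_{L^2(Q_n)},\tag{4.2}
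$$

with $c$ independent of $\varepsilon$. As in [5] and [4], only the vanishing of the normal component of $\mathbf w$ is used.

Put

$$
e_n=\int_{Q_n}|\nabla\mathbf w|^2dx+\int_{\Sigma\cap\partial Q_n}\alpha|\mathbf w|^2dS,\qquad E_n=g_n^2e_n.
$$

For $\mathbf u=\mathbf A+\mathbf w$ we have $\mathbf u^\perp\cdot\mathbf w=\mathbf A^\perp\cdot\mathbf w=-\mathbf w^\perp\cdot\mathbf A$. By (4.2), we can therefore fix $\varepsilon$ so small that

$$
\mathcal B_{Q_n}(\mathbf u,\mathbf w)\ge g_n^{-2}\big(\tfrac\nu2E_n-C_0\big). \tag{4.3}
$$

### 4.2. The energy flux in an outlet

Fix a smooth function $\zeta$ with $\zeta(t)=1$ for $t\le0$ and $\zeta(t)=0$ for $t\ge1$. For a solution of the truncated problem define

$$
P_n=\mathcal B_{Q_n}\big(\mathbf u,\operatorname{curl}(\zeta(t-n)\phi)\big),\qquad X_n=g_n^2P_n .
$$

From (4.1) and the embedding $W^{2,2}(\Pi_n)\subset W^{1,4}(\Pi_n)$ we get

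$$
|X_n|\le C(1+E_n^{3/2}). \tag{4.4}
$$

Test (3.5) with $\operatorname{curl}\big((\zeta(t-n-1)-\zeta(t-n))\phi\big)$. Together with (4.3), this gives

$$
g_n^2(P_n-P_{n+1})=g_n^2\,\mathcal B_{Q_n}(\mathbf u,\mathbf w)\ge\tfrac\nu2E_n-C_0. \tag{4.5}
$$

The next lemma is a form of the Saint-Venant estimates of [10].

**Lemma 4.1.** *There is $K_0$ such that $X_n>-K_0$ for all $n$. Moreover, for every $B$ there is $K(B)$ such that $P_0\le B$ implies $E_n\le K(B)$ for all $n$.*

*Proof.* By (4.4) and (4.5), there are $K_0\ge1$ and $c>0$ such that

$$
|X_n|\ge K_0\quad\Longrightarrow\quad g_n^2(P_n-P_{n+1})\ge c|X_n|^{2/3}\ge1. \tag{4.6}
$$

If $X_n\le-K_0$, then $P_{n+1}<P_n<0$. Since $g$ is nondecreasing, it follows that $X_{n+1}\le-K_0$. By induction this contradicts $P_m=0$ for $m\ge M$, and the first assertion follows.

Let $K_1=2(K_0+C_0)$, and choose $n_0$ such that $g_{n+1}^2/g_n^2\le1+1/K_1$ for $n\ge n_0$. For these $n$, the inequality $X_n\le K_1$ implies $X_{n+1}\le K_1$. Indeed, use (4.5) if $X_n\le K_0$, and (4.6) otherwise.

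By (4.5), $P_n\le B+Cn$ for all $n$. As long as $X_n$ and $X_{n+1}$ both exceed $K_1$, (4.6) gives

$$
P_n^{1/3}-P_{n+1}^{1/3}\ge\tfrac13P_n^{-2/3}(P_n-P_{n+1})\ge\tfrac c3\,g_n^{-2/3}.
$$

The series $\sum g_n^{-2/3}$ diverges by (3.1). Hence $X_n\le K_1$ for all $n\ge n_1$, where $n_1$ depends only on $B$. Thus $|X_n|$ is bounded in terms of $B$ for all $n$, and (4.5) then bounds $E_n$. ∎

### 4.3. The estimate for arbitrary inner fluxes

**Lemma 4.2.** *There are $T_0$ and $K$ with the following property. If $\theta=0$ on $[0,T_0]$, $M>T_0$ and $\lambda\in[0,1]$, then every solution of the truncated problem satisfies*

$$
\|\nabla\mathbf w\|_{L^2(\Omega_0)}\le K,\qquad E_n\le K\quad\text{for all $n$ and all outlets}.
$$

For no-slip channels an estimate of this kind is due to [8]. Our proof combines Leray's argument by contradiction with the idea of [9] of working on level sets of the total head pressure. We include it because the outlets and the boundary conditions here are different.

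*Proof.* Let $\mathbf w^{(n)}$ be equal to $\mathbf w$ in $\Omega_0$ and to $\operatorname{curl}(\zeta(t-n)\phi)$ in each outlet. Testing (3.5) with this field gives

$$
\mathcal B_{\Omega_n}(\mathbf u,\mathbf w)+\sum_jP_n^j=\int_\Omega\mathbf f\cdot\mathbf w\,dx. \tag{4.7}
$$

Put $J=\|\nabla\mathbf w\|_{L^2(\Omega_0)}$. By Lemma 4.1, $P_n^j\ge-C$. So (4.7) with $n=0$, followed by (4.5), yields

$$
P_0^j\le C(1+J^2),\qquad\sum_{i<n}e_i^j\le C(1+J^2+n). \tag{4.8}
$$

In view of Lemma 4.1, it remains to bound $J$. Suppose that no $T_0$ and $K$ do this. Then there are solutions $\mathbf u_k=\mathbf A+\mathbf w_k$ with $\theta_k=0$ on $[0,k]$, $M_k>k$, $\lambda_k\to\lambda$ and $J_k\to\infty$. Below we pass to subsequences without changing notation.

*Step 1: the Euler limit.* By (4.8), $\mathbf w_k/J_k\rightharpoonup\mathbf v$ in each $W^{1,2}(\Omega_n)$, where $\nabla\mathbf v\in L^2(\Omega)$ and $\mathbf v=0$ on $\partial\Omega$. We may also assume that the limits

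$$
\epsilon_n=\lim_{k\to\infty}J_k^{-2}\sum_je_n^j(\mathbf w_k)
$$

exist. By (4.8), $\sum_n\epsilon_n<\infty$.

Let $p_k$ be the pressure, $\omega_k=\operatorname{rot}\mathbf u_k$ and $\Phi_k=J_k^{-2}(p_k+\lambda_k|\mathbf u_k|^2/2)$. We normalize $\Phi_k$ to have mean zero on a fixed disc. In $\Omega_{M_k}$,

$$
\nu\operatorname{curl}\omega_k+\lambda_k\omega_k\mathbf u_k^\perp+J_k^2\nabla\Phi_k=\mathbf f. \tag{4.9}
$$

By Lemma 2.1, $\mathbf u_k\in W^{2,2}_{loc}$, $\Phi_k\in W^{1,2}_{loc}$, and $\Phi_k$ is bounded in $W^{1,3/2}_{loc}(\Omega)$. Hence $\Phi_k\to\Phi$ weakly in that space and almost everywhere, with

$$
\nabla\Phi=-\lambda\operatorname{rot}\mathbf v\ \mathbf v^\perp .
$$

In particular, $\Phi\in W^{1,3/2}(\Omega_n)$ for all $n$. With $d=\operatorname{dist}(\cdot,\partial\Omega)$, Hardy's inequality for $\mathbf v$ gives

$$
\int_\Omega\frac{|\nabla\Phi|}{d}\,dx<\infty,\qquad\int_\Omega|\nabla\Phi||\mathbf A|\,dx<\infty. \tag{4.10}
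$$

From (4.7) and $P_n^j\ge-C$ we obtain

$$
\nu J_k^2\le\lambda_k\int_{\Omega_n}\omega_k\,\mathbf w_k^\perp\cdot\mathbf A\,dx+C_nJ_k .
$$

Divide by $J_k^2$, let $k\to\infty$, and then let $n\to\infty$. The result is

$$
\nu\le-\int_\Omega\nabla\Phi\cdot\mathbf A\,dx. \tag{4.11}
$$

In particular, $\lambda>0$.

*Step 2: boundary values of $\Phi$.* For large $\tau$ and then small $\rho$, consider

$$
G=\{x\in\Omega_\tau:\ d(x)>\rho\}.
$$

This domain is bounded by an outer Jordan curve $\gamma_0$ and by curves $\gamma_1,\dots,\gamma_N$ parallel to $\Gamma_1,\dots,\Gamma_N$. In the outlets $d\le g$. By (4.10) and Fubini's theorem, $\int_{\partial G}|\nabla\Phi|\,dS$ is therefore as small as we wish for a set of pairs $(\tau,\rho)$ of positive measure. These pairs can be taken with $\tau$ arbitrarily large and $\rho$ arbitrarily small.

For such pairs, $\Phi$ has small oscillation on each $\gamma_i$. The restrictions of $\Phi$ to parallel curves converge locally in $L^1$ to its trace. Hence this trace is a constant $c_i$ on each $\Gamma_i$, $i=0,\dots,N$, and $\Phi$ is uniformly close to $c_i$ on $\gamma_i$.

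By Fatou's lemma, for almost every pair $(\tau,\rho)$ a subsequence of $\Phi_k$ is bounded in $W^{1,3/2}(\partial G)$. It then converges to $\Phi$ uniformly on $\partial G$.

Let $Y$ be a Lipschitz function. Apply the divergence theorem in $\Omega_\tau$, and let $\tau\to\infty$ along cross sections on which the oscillation of $\Phi$ tends to zero. This gives

$$
\int_\Omega\nabla Y(\Phi)\cdot\mathbf A\,dx=\sum_{i=1}^N\big(Y(c_i)-Y(c_0)\big)\mathbb F_i. \tag{4.12}
$$

By (4.11), the constants $c_i$ are not all equal. After adding a constant to the pressures, we may assume that $\max_ic_i=0$.

*Step 3: a cut-off depending on $\Phi_k$.* Let $r>0$ be so small that every nonzero $c_i$ is less than $-3r$. Let $\chi_r$ be equal to $0$ on $(-\infty,-2r]$, equal to $1$ on $[-r,\infty)$, and affine in between. Choose $G$ as in Step 2 so that, for all large $k$,

$$
|\Phi_k-c_i|<r\ \text{ on }\gamma_i,\qquad\int_{\Omega\setminus G}|\nabla\Phi||\mathbf A|\,dx<r .
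$$

Fix $n>\tau$ with $\epsilon_n<r$.

The function $\mu_k=\chi_r(\Phi_k)$ equals $0$ or $1$ on each $\gamma_i$. Extend it from $G$ to $\Omega$ by these constants. For $k>n+1$ we may test (4.9) with $\mu_k\mathbf w_k^{(n)}\in W_0^{1,2}(\Omega_{n+1})$.

The term containing $\Phi_k$ vanishes. Indeed, $\Phi_k\nabla\mu_k$ is the gradient of a function that is locally constant outside $G$, while $\mathbf w_k^{(n)}$ is solenoidal with zero trace. Each cell $Q_n$ contributes either $0$ or $P_n+O(1+e_n)$, so its contribution is at least $-C(1+e_n)$. Since $\operatorname{rot}(\mu\mathbf w)=\mu\operatorname{rot}\mathbf w-\mathbf w^\perp\cdot\nabla\mu$, we obtain, as $k\to\infty$,

$$
\begin{aligned}
&\nu\int_{\Omega_n}\mu_k\omega_k\operatorname{rot}\mathbf w_k\,dx-\nu\int_G\omega_k\mathbf w_k^\perp\cdot\nabla\mu_k\,dx\\
&\qquad\le\lambda_k\int_{\Omega_n}\mu_k\omega_k\mathbf w_k^\perp\cdot\mathbf A\,dx+(Cr+o(1))J_k^2 .
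\end{aligned} \tag{4.13}
$$

Here $C$ does not depend on $r$, $G$ or $n$.

The first integral on the left is bounded below by $-o(J_k^2)$. For the second we use (4.9) and the identities

$$
\int\operatorname{curl}\omega_k\cdot\nabla\mu_k\,dx=0,\qquad\nabla\Phi_k\cdot\nabla\mu_k=r|\nabla\mu_k|^2 .
$$

They give

$$
-\int_G\omega_k\mathbf w_k^\perp\cdot\nabla\mu_k\,dx=\frac{rJ_k^2}{\lambda_k}\|\nabla\mu_k\|_{L^2}^2+\int_G\Big(\omega_k\mathbf A^\perp-\frac{\mathbf f}{\lambda_k}\Big)\cdot\nabla\mu_k\,dx .
$$

We may take $\mathbf A$ locally bounded in $\Omega$, for instance by solving the Stokes problem in $\Omega_0$. The last integral is then $O(J_k)\|\nabla\mu_k\|_{L^2}$.

After division by $J_k^2$, the first term on the right of (4.13) converges. Its limit differs from $-\int_\Omega\chi_r(\Phi)\nabla\Phi\cdot\mathbf A\,dx$ by at most $r$. Take $Y(\xi)=\int_{-\infty}^\xi\chi_r$ in (4.12). Since $0\le Y(c_i)\le2r$, this limit is $O(r)$.

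Dividing (4.13) by $rJ_k^2$, we conclude that $\limsup_k\|\nabla\mu_k\|_{L^2}\le C$. The domain $G$ can be taken to contain any compact subset of $\Omega$, so

$$
\int_\Omega|\nabla\chi_r(\Phi)|^2dx\le C\qquad\text{for all small }r .
$$

*Step 4: the contradiction.* As $r\to0$, the functions $\chi_r(\Phi)$ converge weakly in $W^{1,2}(\Omega_1)$ to the characteristic function of $\{\Phi\ge0\}$. A characteristic function belonging to $W^{1,2}$ on a connected domain is constant. However, its trace equals $1$ on one of the sets $\Gamma_i$ and $0$ on another. ∎

## 5. Flows in a Strip

In an outlet write $\mathbf u=\operatorname{curl}\psi$, where $\psi=\mathcal A+\phi$. Far from $\Omega_0$, and where $\theta$ is almost constant, the problem for $\psi$ approaches

$$
\begin{cases}
\nu\Delta^2\psi=\lambda(\psi_s\Delta\psi_t-\psi_t\Delta\psi_s)&\text{in }\Pi,\\
\psi=\pm F/2,\quad\theta\psi_{ss}\pm(1-\theta)\psi_s=0&\text{for }s=\pm1.
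\end{cases}\tag{5.1}
$$

In (5.1), $\theta\in[0,1]$ is a constant and all derivatives are taken in $(t,s)$. With $\{\psi,\varphi\}=\psi_t\varphi_s-\psi_s\varphi_t$, the weak form is

$$
\nu\int_\Pi\nabla^2\psi:\nabla^2\varphi+\nu\,\frac{1-\theta}{\theta}\int_{\partial\Pi}\psi_s\varphi_s=\lambda\int_\Pi\Delta\psi\,\{\psi,\varphi\} \tag{5.2}
$$

for $\varphi\in W^{2,2}(\Pi)$ with bounded support and zero trace. If $\theta=0$, the boundary integral is omitted, and we require $\psi_s=\varphi_s=0$ on $\partial\Pi$.

We call a solution *bounded* if $\sup_n\|\psi\|_{W^{2,2}(\Pi_n)}<\infty$. The Poiseuille solution $\Psi_\theta(s)$ is the odd function with

$$
\Psi_\theta'=\kappa q,\qquad q(s)=1+\theta-(1-\theta)s^2,\qquad\kappa=\frac{3F}{4(1+2\theta)}.
$$

**Lemma 5.1.** *Let $\psi_k$ come from solutions of truncated problems, or from weak solutions (in which case $M_k=\infty$ and $\lambda_k=1$), with $E_n\le K$ for all $n$. Suppose that $n_k\to\infty$, $M_k-n_k\to\infty$ and $\lambda_k\to\lambda$. Suppose also that $\theta_k(\cdot+n_k)$ converges locally uniformly to a constant $\theta$. Then a subsequence of $\psi_k(\cdot+n_k,\cdot)$ converges in every $W^{1,4}(\Pi_n)$ to a bounded solution of (5.1).*

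*Proof.* By (4.1), a subsequence converges weakly in every $W^{2,2}(\Pi_n)$, and hence strongly in $W^{1,4}(\Pi_n)$. Write (3.5) in the variables $(t-n_k,s)$, with $\boldsymbol\eta=\operatorname{curl}\varphi$, and multiply it by $g_{n_k}^2$. By (3.1) and (3.3), the coefficients of the volume integrals converge locally uniformly to those of (5.2). The coefficient of $\nu\psi_s\varphi_s$ on the walls is

$$
\frac{1-\theta_k}{\theta_k}\,\frac{g_{n_k}^2}{g^2}\,(1+g'^2)^{3/2}.
$$

If $\theta>0$, it converges locally uniformly to $(1-\theta)/\theta$, and we pass to the limit. If $\theta=0$, it tends to infinity, so the bound on $E_n$ forces $\psi_s=0$ on the walls in the limit. In that case we pass to the limit with $\varphi\in C_0^\infty(\Pi)$. ∎

**Lemma 5.2.** *For $\theta=1$, the only bounded solution of (5.1) is $\Psi_1$.*

*Proof.* Odd reflection of $\psi\mp F/2$ in the walls and interior regularity show that $\psi$ is smooth with bounded derivatives. The function $\Delta\psi$ vanishes on the walls and solves a second-order elliptic equation without a zero-order term.

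If its supremum were positive, a limit of translates would attain that supremum at an interior point. This contradicts the strong maximum principle. The same argument applies to $-\Delta\psi$. Thus $\psi-Fs/2$ is a bounded harmonic function vanishing on $\partial\Pi$, and so it is zero. ∎

For $\theta=0$, the linearization at the Poiseuille flow was studied in [13] and [7]. We need all $\theta\in[0,1]$. The division by the velocity profile in the next proof is taken from the no-slip theory; see [7], and [14] for a nonlinear version.

**Lemma 5.3.** *Let $\theta,\lambda\in[0,1]$. Every bounded weak solution of*

$$
\begin{cases}
\nu\Delta^2z=\lambda\kappa\,(q\Delta z_t-q''z_t)&\text{in }\Pi,\\
z=0,\quad\theta z_{ss}\pm(1-\theta)z_s=0&\text{for }s=\pm1
\end{cases} \tag{5.3}
$$

*is zero.*

*Proof.* By elliptic regularity, $z$ is smooth in $\overline\Pi$ with bounded derivatives. The same is true of $\sigma=z/q$, and $\sigma=0$ on the walls. For $\theta=0$ this holds because $q$ has simple zeros at $s=\pm1$, where $z=z_s=0$.

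Multiply (5.3) by $\sigma$ and integrate in $s$. We write $\equiv$ for equality up to the $t$-derivative of an integral in $s$ of a quadratic expression in $\sigma$ and its derivatives. For the right-hand side,

$$
\int(z\Delta z_t-q''q\,\sigma\sigma_t)\,ds=\frac d{dt}\int\Big(zz_{tt}-\tfrac12z_t^2-\tfrac12z_s^2-\tfrac12q''q\,\sigma^2\Big)ds\equiv0 .
$$

For the left-hand side, since $q''$ is constant,

$$
\begin{aligned}
\int\sigma z_{tttt}\,ds&\equiv\int q\sigma_{tt}^2\,ds,\\
2\int\sigma z_{ttss}\,ds&\equiv\int(2q\sigma_{ts}^2-q''\sigma_t^2)\,ds,\\
\int\sigma z_{ssss}\,ds&=\int(q\sigma_{ss}^2-2q''\sigma_s^2)\,ds+\Big[\sigma_s(q'\sigma_s-z_{ss})\Big]_{s=-1}^{s=1}.
\end{aligned}
$$

If $\theta>0$, the boundary condition reads $z_{ss}=(q'/q)z_s=q'\sigma_s$, so the bracket vanishes. If $\theta=0$, then $z_{ss}=2q'\sigma_s$ on the walls, and the bracket equals $2\sigma_s^2(t,1)+2\sigma_s^2(t,-1)\ge0$.

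Since $q\ge0$ and $q''\le0$, we arrive at

$$
\int_{-1}^1q\sigma_{ss}^2\,ds\le\mathcal L'(t),
$$

where $\mathcal L$ is a quadratic expression of the kind described above. It is bounded, so $\int_\Pi q\sigma_{ss}^2<\infty$. Every limit of translates of $\sigma$ as $|t|\to\infty$ is therefore affine in $s$. It also vanishes on the walls, so it is zero. Hence $\mathcal L(t)\to0$ as $|t|\to\infty$. It follows that $\int_\Pi q\sigma_{ss}^2=0$, and $\sigma=0$. ∎

**Lemma 5.4.** *There are $\delta>0$ and $\ell\in\mathbb N$, depending only on $\nu$ and $F$, with the following property. Let $\theta,\lambda\in[0,1]$, let $\psi$ solve (5.1) for $-\ell<t<\ell+1$, and put $d_n=\|\psi-\Psi_\theta\|_{W^{1,4}(\Pi_n)}$. If $\max_{|n|\le\ell}d_n\le\delta$, then*

$$
d_0\le\tfrac12\max_{|n|\le\ell}d_n .
$$

*In particular, a solution in $\Pi$ with $\sup_nd_n\le\delta$ coincides with $\Psi_\theta$.*

*Proof.* The difference $z=\psi-\Psi_\theta$ satisfies

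$$
\nu\int\nabla^2z:\nabla^2\varphi+\nu\,\frac{1-\theta}\theta\int_{\partial\Pi}z_s\varphi_s=\lambda\int\big(\Delta z\,\{\psi,\varphi\}+\Psi_\theta''\{z,\varphi\}\big).
$$

Let $m=\max_{|n|\le\ell}d_n\le1$. For $|n|<\ell$ take $\varphi=\xi^4z$, where $\xi(t)$ is a cut-off equal to $1$ on $[n,n+1]$ and supported in $(n-1,n+2)$. The gradient of $\psi$ is bounded in $L^4$ on this support. By Hölder's inequality, all terms except the two nonnegative ones are at most $Cm\|\xi^2\nabla^2z\|_{L^2}+Cm^2$. Hence

$$
\|z\|^2_{W^{2,2}(\Pi_n)}+\frac{1-\theta}\theta\int_{\partial\Pi\cap\partial\Pi_n}z_s^2\le Cm^2. \tag{5.4}
$$

As before, the boundary terms are absent if $\theta=0$.

Suppose that the assertion fails with $\delta=1/k$ and $\ell=k$ for every $k$. By (5.4), a subsequence of the corresponding functions $z_k/m_k$ converges weakly in each $W^{2,2}(\Pi_n)$ and strongly in each $W^{1,4}(\Pi_n)$. We may assume that $\theta_k\to\theta$ and $\lambda_k\to\lambda$.

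The limit is a bounded solution of (5.3). If $\theta=0$, its no-slip condition follows from the boundary term in (5.4). Its norm in $W^{1,4}(\Pi_0)$ is at least $1/2$, which contradicts Lemma 5.3.

For the last assertion, apply the estimate to all integer translates. This gives $\sup_nd_n\le\frac12\sup_nd_n$. ∎

## 6. Existence Theorems

Fix any continuous function $\Theta:\mathbb R\to[0,1]$ with support in $[-1,1]$ and $\Theta(0)=1$.

**Theorem 6.1.** *Let $\Omega$, $\mathbf a$, $\mathbf f$ and $F_1,\dots,F_I$ be as in Section 3. There are $L_0$ and $C$ such that, for all integers $L\ge L_0$ and $T\ge2L$, there is a weak solution $\mathbf u$ with slip profile*

$$
\theta(t)=\Theta\Big(\frac{t-T}L\Big)
$$

*that satisfies (1.2) in every outlet. Moreover,*

$$
\int_{\Omega_0}|\nabla\mathbf u|^2dx\le C,\qquad\int_{Q_n}|\nabla\mathbf u|^2dx\le Cg_n^{-2}\quad(n\ge0). \tag{6.1}
$$

*In an outlet of constant width, the convergence in (1.2) is exponential.*

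**Theorem 6.2.** *Under the same assumptions, for every $R>0$ there is a compactly supported field $\mathbf b\in W^{1/2,2}(\partial\Omega)$ such that:*

*(i) $\mathbf b\cdot\mathbf n=0$, and $\mathbf b=0$ for $|x|\le R$;*

*(ii) the Dirichlet problem (1.1) with boundary value $\mathbf a+\mathbf b$ has a solution with fluxes $F_j$ that satisfies (1.2) and (6.1).*

*If $g_j\to\infty$ for every $j$, then $\|\mathbf b\|_{W^{1/2,2}(\partial\Omega)}$ can in addition be made arbitrarily small.*

For the proof we use truncated problems with a second slip zone, which screens off the artificial end of each outlet. For integers $L\ge T_0$, $T\ge2L$ and $S>T+2L$, put

$$
\theta^S(t)=\Theta\Big(\frac{t-T}L\Big)+\Theta\Big(\frac{t-S}L\Big),\qquad M=2S .
$$

Lemma 4.2 applies to these problems. Let $\delta$ be the least of the numbers given by Lemma 5.4 for $F_1,\dots,F_I$. On $H^M_{\theta^S}$ define the continuous functional

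$$
\mathcal D(\mathbf w)=\max_j\ \max_{T\le n\le S}\ \big\|\psi^j-\Psi^j_{\theta^S(n)}\big\|_{W^{1,4}(\Pi_n)} .
$$

**Lemma 6.3.** *There is $L_0\ge T_0$ such that the following holds for $L\ge L_0$ and all $T$, $S$ as above. No solution of the truncated problem with $\lambda\in[0,1]$ has $\mathcal D(\mathbf w)=\delta$, and the solution for $\lambda=0$ has $\mathcal D(\mathbf w)<\delta$.*

*Proof.* Suppose not. Then there are solutions $\mathbf w_k$, with parameters $L_k\to\infty$, $T_k$, $S_k$, $\lambda_k$, such that one of the following holds:

- $\mathcal D(\mathbf w_k)=\delta$ for all $k$;
- $\lambda_k=0$ and $\mathcal D(\mathbf w_k)\ge\delta$ for all $k$.

We may assume that the maximum defining $\mathcal D(\mathbf w_k)$ is attained in a fixed outlet, at some $n_k\in[T_k,S_k]$.

Since $\Theta$ is uniformly continuous and $L_k\to\infty$, a subsequence of the profiles shifted by $n_k$ converges locally uniformly to a constant $\theta$. By Lemmas 4.2 and 5.1, the shifted stream functions converge to a bounded solution $\psi$ of (5.1), and

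$$
\|\psi-\Psi_\theta\|_{W^{1,4}(\Pi_0)}\ge\delta. \tag{6.2}
$$

If $\lambda_k=0$ for all $k$, then $\psi-\Psi_\theta$ solves (5.3) with $\lambda=0$. Lemma 5.3 gives $\psi=\Psi_\theta$.

Now let $\mathcal D(\mathbf w_k)=\delta$. If $n_k-T_k$ or $S_k-n_k$ has a bounded subsequence, then $\theta=\Theta(0)=1$, and Lemma 5.2 gives $\psi=\Psi_\theta$. Otherwise, for each fixed integer $n$ we have $n_k+n\in[T_k,S_k]$ when $k$ is large. Then $\|\psi-\Psi_\theta\|_{W^{1,4}(\Pi_n)}\le\delta$ for all $n$, and Lemma 5.4 gives $\psi=\Psi_\theta$.

In every case this contradicts (6.2). ∎

*Proof of Theorem 6.1.* By the Riesz theorem, the truncated problem is an equation $\mathbf w=\mathcal T(\lambda,\mathbf w)$ in $H=H^M_{\theta^S}$. The map $\mathbf w\mapsto\operatorname{rot}\mathbf u\ \mathbf u^\perp$ is continuous from $H$ to $L^{4/3}(\Omega_M)$ and bounded on bounded sets. The embedding $H\subset L^4(\Omega_M)$ is compact. Hence $\mathcal T$ is continuous and compact. The map $\mathcal T(0,\cdot)$ is constant.

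By Lemmas 4.2 and 6.3, we may apply Lemma 2.2 with $\mathcal O=\{\mathcal D<\delta\}$. We obtain a solution $\mathbf w^S$ for $\lambda=1$ with $\mathcal D(\mathbf w^S)<\delta$.

Let $S\to\infty$, keeping $L$ and $T$ fixed. The bounds of Lemma 4.2 do not depend on $S$, and $\theta^S=\theta$ on any bounded interval once $S$ is large. On each $\Omega_n$, a subsequence of $\mathbf w^S$ therefore converges weakly in the energy norm and strongly in $L^4$. The limit gives a weak solution $\mathbf u$ with slip profile $\theta$. It satisfies $E_n\le K$ and (6.1). In each outlet,

$$
d_n:=\|\psi-\Psi_0\|_{W^{1,4}(\Pi_n)}\le\delta\qquad\text{for }n\ge T+L .
$$

By Lemma 5.1, every sequence of integer translates of $\psi$ going to infinity has a subsequence converging to a solution of (5.1) with $\theta=0$ and $\lambda=1$. This limit is within $\delta$ of $\Psi_0$ on every $\Pi_n$, so it equals $\Psi_0$ by Lemma 5.4. Hence $d_n\to0$. By (3.3) and $g'\to0$,

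$$
\|g(\mathbf u-\mathbf U)\|_{L^4(\Pi_n)}\to0 .
$$

For $t>T+L$ the velocity vanishes on the walls. Rescale $Q_n$ and its neighbours to unit size, and apply Lemma 2.1 with $q=3/2$. The rescaled walls are uniformly of class $C^2$ by (3.1). Hence $g\mathbf u$ is bounded in $C^{2/3}(\overline\Pi_n)$, uniformly for large $n$. Interpolation with the $L^4$ norm proves (1.2).

If $g$ is constant, then $\psi$ solves (5.1) with $\theta=0$ exactly for $t>T+L$. Lemma 5.4 gives

$$
\sup_{i\ge n+\ell}d_i\le\tfrac12\sup_{i\ge n}d_i\qquad(n\ge T+L).
$$

So $d_n$ decays exponentially. By the same interpolation, so does the expression in (1.2). ∎

*Proof of Theorem 6.2.* Fix $L\ge L_0$, take the solution $\mathbf u=\mathbf A+\mathbf w$ of Theorem 6.1, and let $\mathbf b$ be the trace of $\mathbf w$. This trace is tangential and vanishes outside $|t-T|\le L$. For large $T$ we obtain (i) and (ii).

To estimate $\mathbf b$, multiply $\mathbf w$ in each outlet by two cut-off functions with bounded gradients:

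- the first depends on $t$, equals $1$ for $|t-T|\le L$, and vanishes for $|t-T|\ge L+1$;
- the second depends on $g(x_1)-|x_2|$, equals $1$ on the walls, and vanishes outside the layer $\Lambda=\{g(x_1)-|x_2|<g(0)/2\}$.

The product has trace $\mathbf b$. The one-dimensional Sobolev inequality in $x_2$, together with (4.1), gives

$$
\int_{\Lambda\cap Q_n}|\mathbf w|^2dx\le C\Big(g_n^{-1}\int_{Q_n}|\mathbf w|^2dx+g_n\int_{Q_n}|\nabla\mathbf w|^2dx\Big)\le\frac C{g_n}.
$$

We also have $\int_{Q_n}|\nabla\mathbf w|^2dx\le Kg_n^{-2}\le C/g_n$. Only $2L+2$ cells of each outlet are involved. Therefore

$$
\|\mathbf b\|^2_{W^{1/2,2}(\partial\Omega)}\le CL\sum_{j=1}^I\frac1{(g_j)_{T-L-1}},
$$

with $C$ independent of $T$. If every $g_j$ tends to infinity, the right-hand side tends to zero as $T\to\infty$. ∎

**Remark 6.4.** Summing (6.1) shows that the Dirichlet integral over the part $x_1<R$ of an outlet is at most $C\big(1+\int_0^Rg^{-3}dx_1\big)$. This is the growth obtained in [10] and [4]. The new information is the asymptotic behaviour (1.2), with no restriction on the fluxes.

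**Remark 6.5.** The correction $\mathbf b$ in Theorem 6.2 is small because it is placed where the outlet is wide. It need not be small compared with the local Poiseuille velocity, and for channels no smallness is claimed. Whether one can always take $\mathbf b=0$ is the classical problem of Leray, which remains open.
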